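\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The finite-time enstrophy maximization problem\\ for the viscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest enstrophy that a solution of the viscous Burgers equation on the unit
circle can have at a prescribed time $T$, given its initial enstrophy $\E$. By rearranging the
velocity gradient, we prove for all $\E$ and $T$ that every maximizer is, up to translation,
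odd and convex on a half-period. We then find the asymptotic value of the maximum as
$\E\to\infty$, uniformly in $T>0$.

The largest growth occurs for $T$ of order $\E^{-1/2}$. For such $T$ and large $\E$, we prove
that the maximizer is unique up to translation. Its corners are rounded by an inner layer that
solves a fourth-order differential equation. This layer determines the second term, of order
$\E^{5/4}$, in the maximal enstrophy. It also shows that the extreme flow loses energy of
order exactly $\E^{3/4}$ before its enstrophy peaks.
\end{abstract}

\section{Introduction}

Let $u$ solve the viscous Burgers equation
\begin{equation}\label{Burgers}
u_t+2uu_x=u_{xx},\qquad u|_{t=0}=u_0,\qquad x\in\T=\R/\mathbb{Z},\quad t>0,
\end{equation}
where $u_0\in H^1_{\rm per}(\T)$ has zero mean. A nonzero mean can be removed by a Galilean
transformation. The energy and the enstrophy,
\[
K(u)=\frac12\int_\T u^2\,dx,\qquad E(u)=\frac12\int_\T u_x^2\,dx,
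\]
satisfy (see \cite[Section 1]{P1})
\begin{equation}\label{rates}
\frac{dK}{dt}=-2E,\qquad \frac{dE}{dt}=-\int_\T(u_{xx}^2+u_x^3)\,dx\le\frac32E^{5/3}.
\end{equation}
Lu and Doering \cite{LD} showed that the power $5/3$ is attained instantaneously. Over a time
interval, the two relations give
\begin{equation}\label{nonlocal}
E^{1/3}(u(T))-E^{1/3}(u_0)\le\tfrac14\left[K(u_0)-K(u(T))\right].
\end{equation}
To test finite-time bounds of this kind, Ayala and Protas \cite{AP} introduced the problem
\begin{equation}\label{problem}
M(\E,T)=\sup\left\{E(u(T)):\ E(u_0)=\E\right\}.
\end{equation}
They computed local maximizers and fitted power laws at the time $T_*$ of largest growth.

Pelinovsky \cite[Theorem 2]{P1} recovered these laws up to logarithms for an explicit family
of data, and conjectured that the optimal rates carry no logarithms. He also left open the
size of the energy loss $K(u_0)-K(u(T_*))$, which decides whether \eqref{nonlocal} is sharp.
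In \cite{P2} he removed the logarithms for large multiples of a fixed odd $C^3$ function
that is convex on a half-period. For those data the loss has order $\E$. Table I collects these
results.

\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
Data & $T_*$ & $E(u(T_*))$ & $K(u(T_*))$ & Energy loss\\ \hline
Numerical, \cite{AP} & $\E^{-0.5}$ & $\E^{1.5}$ & $\E^{1.0}$ & $\E^{0.68\pm0.25}$\\ \hline
Explicit family, \cite{P1} & $\E^{-1/2}\log^{1/2}\E$ & $\E^{3/2}\log^{-3/2}\E$ & $\E\log^{-1}\E$ & ---\\ \hline
Fixed profile, \cite{P2} & $\E^{-1/2}$ & $\E^{3/2}$ & $\E$ & $\E$\\ \hline
\end{tabular}

\medskip
{\bf Table I:} Orders of magnitude in earlier work. The first row is quoted from \cite{P1}.
\end{center}

Albritton and De Nitti \cite{AD} proved the matching upper bound $M(\E,T)\le C(\E+\E^{3/2})$.
An earlier bound of Biryuk \cite{Bi} depends on higher norms of $u_0$. Fantuzzi and Goluskin
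\cite{FG} gave numerical evidence that the computed maximizers are global, and surveys can be
found in \cite{Pr1,Pr2}. These works fix the order of $\sup_TM(\E,T)$. They do not identify the
maximizers of \eqref{problem} or the dependence of $M$ on $T$.

Here we address both questions. Table II gives the value of \eqref{problem} for large $\E$ in
every range of $T$. The functions $\Phi$ and $\Theta$ are introduced in Section 2.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
Time & $T\ll\E^{-2/3}$ & $T=\tau\E^{-2/3}$ & $\E^{-2/3}\ll T\ll1$ & $T\gg\E^{-1/2}$\\ \hline
$M(\E,T)\sim$ & $\E$ & $\Phi(\tau)\E$ & $\frac23\big(\frac{2T\E}{1+8T^2\E}\big)^3$ & $\Theta(T)$\\ \hline
\end{tabular}

\medskip
{\bf Table II:} The maximal enstrophy at a prescribed time, from Theorem \ref{thm-uniform}.
\end{center}

We also prove that the maximizers are always symmetric, and that they are unique up to
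translation when $\E$ is large and $T$ has the order of $T_*$. In that range we obtain a
two-term expansion of $M$. The rates conjectured in \cite{P1} follow for the true maximizers.
Their energy loss has order $\E^{3/4}$, which lies inside the numerical range in Table I and
differs from the order for a fixed profile.

Our symmetry argument adapts the comparison of concentrations, which goes back to Talenti
\cite{Ta} and was applied to chemotaxis by D\'{\i}az and Nagai \cite{DN}. The gradient $-u_x$
plays the role of their density, although it changes sign. As in \cite{P2}, the asymptotic
analysis starts from the Cole--Hopf formula \cite{Co,Ho}. The uniqueness rests on a convexity of
the inner-layer problem that becomes visible when mass is the independent variable. This use of
mass variables is in the spirit of McCann \cite{Mc}.

Section 2 states the results, and Section 3 proves the symmetry. The inner layer is studied in
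Section 4. Section 5 rescales the problem on the circle, and Section 6 derives the two-term
expansion. The remaining theorems are proved in Sections 7 and 8. Throughout, $\cO$ denotes an
upper bound in absolute value, $\sim$ means that the ratio tends to $1$, and $C,c$ are positive
constants that may change from line to line.

\section{Main results}

Let $\cS$ be the set of odd functions in $H^1_{\rm per}(\T)$ that are convex on $[0,\frac12]$.
The data of \cite{P1,P2} lie in $\cS$. We shall also need Fay's solution of the Burgers equation
\cite{Fay,Co} and its enstrophy,
\begin{equation}\label{Fay}
u^{F}(x,t)=-2\pi\sum_{n\ge1}\frac{\sin2\pi nx}{\sinh4\pi^2nt},\qquad
\Theta(t)=E(u^F(t))=4\pi^4\sum_{n\ge1}\frac{n^2}{\sinh^24\pi^2nt}.
\end{equation}
Comparison of the last sum with an integral shows that $96t^3\Theta(t)\le1$, and that
$96t^3\Theta(t)\to1$ as $t\to0$.

\begin{theorem}\label{thm-sym}
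For all $\E,T>0$, the supremum in \eqref{problem} is attained, and every maximizer is a
translate of a function in $\cS$. Moreover, $M(\E,T)$ is strictly increasing in $\E$, and
$M(\E,T)<\Theta(T)$.
\end{theorem}

The asymptotic results contain two constants. Let $\chi$ be the indicator function of
$(0,\infty)$.

\begin{lemma}\label{lem-bvp}
The boundary-value problem
\begin{equation}\label{bvp}
2f''''+ze^{-f}=0,\quad z\in\R,\qquad f''(-\infty)=0,\quad f''(+\infty)=1,
\end{equation}
has exactly one solution $f_*$. The constants
\[
\gamma=2\int_\R\left(\chi-(f_*'')^2\right)dz,\qquad b=-f_*'(-\infty)
\]
are finite and positive.
\end{lemma}

\begin{theorem}\label{thm-uniform}
There is a continuous function $\Phi:[0,\infty)\to(0,\infty)$ with $\Phi(0)=1$ and
\begin{equation}\label{Phi}
\Phi(\tau)=\tfrac{16}{3}\tau^3-2\gamma(2\tau)^{3/2}+\cO(1)\quad\text{as }\tau\to\infty,
\end{equation}
such that, as $\E\to\infty$ and uniformly in $T\in(0,\infty)$,
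\begin{equation}\label{uniform}
M(\E,T)\sim\E\,\Phi(\E^{2/3}T)\,\frac{96\,T^3\,\Theta(T)}{(1+8T^2\E)^3}.
\end{equation}
\end{theorem}

To describe the maximizers, we put
\begin{equation}\label{scales}
\kappa=\frac1{2T}+4T\E,\qquad U=\frac{\E}{\kappa},\qquad A=\frac{2T\E}{\sqrt\kappa}.
\end{equation}
The odd triangular wave with height $U$ and corners at $\pm2TU$ has enstrophy $\E$, and without
viscosity its decreasing part collapses at time $T$. The maximizer rounds these corners on the
length scale $\kappa^{-1/2}$, and $A$ is the ratio of $2TU$ to this length.

\begin{theorem}\label{thm-main}
Let $T\sqrt\E$ range over a compact subset of $(0,\infty)$. For all sufficiently large $\E$,
problem \eqref{problem} has exactly one maximizer $u_0$ in $\cS$, so the maximizer is unique
up to translation. As $\E\to\infty$, uniformly in $T$,
\begin{gather}
M(\E,T)=\frac23U^3\left(1-\frac{3\gamma}{A}+\cO(A^{-2})\right),\label{twoterm}\\
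\Big\|u_0'+\frac1{2T}-\kappa f_*''\big(\sqrt\kappa\,(\,\cdot-2TU)+\gamma\big)\Big\|_{L^2(0,1/2)}
=o(\kappa^{3/4}),\label{profile}\\
K(u_0)\sim\tfrac16U^2,\qquad K(u_0)-K(u(T))\sim\tfrac23\,b\,UA.\label{loss}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
For large $\E$, the function $M(\E,\cdot)$ attains its maximum. If $T_*$ is a maximum point and
$u$ is the corresponding optimal solution, then, as $\E\to\infty$,
\begin{align*}
T_*&=(8\E)^{-1/2}\left(1+\cO(\E^{-1/4})\right),&
E(u(T_*))&=\frac{(8\E)^{3/2}}{768}-\frac{\gamma\,(8\E)^{5/4}}{64}+\cO(\E),\\
K(u(T_*))&\sim\frac{\E}{48},&
K(u_0)-K(u(T_*))&\sim\frac{b\,(8\E)^{3/4}}{48}.
\end{align*}
\end{corollary}

\begin{remark}
Corollary \ref{cor} is the counterpart of \cite[Theorem 2]{P1} for the maximizers over all
data. Along these flows, the left side of \eqref{nonlocal} has order $\E^{1/2}$ and the right
side has order $\E^{3/4}$. Hence \eqref{nonlocal} is not sharp for them.
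\end{remark}

\begin{remark}
We do not prove uniqueness of the maximizer outside the range of Theorem \ref{thm-main}, nor
uniqueness of $T_*$. The function $\Phi$ is constructed as a monotone limit, and we have no closed
form for $\Phi$, $\gamma$ or $b$.
\end{remark}

\section{Proof of Theorem \ref{thm-sym}}

The Cole--Hopf transformation gives $u=-\psi_x/\psi$, where $\psi$ solves the heat equation with
the datum $\exp(-\int_0^xu_0)$. We use the following standard consequences for $u_0\ne0$. The solution
belongs to $C([0,\infty),H^1_{\rm per})$. For $t>0$ it is smooth, nonconstant and real analytic in
$x$, and $\|u_x(t)\|_{L^\infty}\le Ct^{-1/4}$ on bounded time intervals. The map
$(u_0,T)\mapsto u(T)$ is continuous from $C(\T)\times(0,\infty)$ to $H^1_{\rm per}$.
If $u_0$ is odd, then $w=-u$ solves
\begin{equation}\label{w-eq}
w_t=w_{xx}+2ww_x,\quad 0<x<\tfrac12,\qquad w(0,t)=w(\tfrac12,t)=0,
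\end{equation}
for which the weak and strong comparison principles hold.

\begin{lemma}\label{lem-dir}
Let $k,w\in H^1_0(0,\ell)$. If $k$ is concave and $k\le w$, then
$\|k'\|_{L^2}\le\|w'\|_{L^2}$, with equality only if $k=w$.
\end{lemma}

\begin{proof}
We have $\|w'\|^2-\|k'\|^2=\|(w-k)'\|^2+2\int k'(w-k)'$. The last integral is nonnegative,
because $-k''$ is a nonnegative measure.
\end{proof}

For $u\in H^1_{\rm per}(\T)$, let $u^\sharp$ be the odd periodic function with
\begin{equation}\label{sharp}
-u^\sharp(x)=\frac12\sup_{S\subset\T,\ |S|=2x}\int_S(-u_x),\qquad 0\le x\le\tfrac12.
\end{equation}
Then $-u^\sharp_x$ is the symmetric decreasing rearrangement of $-u_x$. Hence $u^\sharp\in\cS$ and
$E(u^\sharp)=E(u)$, and $u^\sharp=u$ if $u\in\cS$.

\begin{lemma}\label{lem-rearr}
Let $u_0\ne0$ and $k(\cdot,t)=-u(\cdot,t)^\sharp$. Let $w$ solve \eqref{w-eq} with the datum
$-u_0^\sharp$. Then $k\le w$ on $[0,\frac12]\times[0,\infty)$. If $k(\cdot,T)=w(\cdot,T)$ for some
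$T>0$, then $u_0$ is a translate of $u_0^\sharp$.
\end{lemma}

\begin{proof}
Fix $0<x<\frac12$ and $t>0$. The supremum in \eqref{sharp} is attained on a superlevel set of
the analytic function $-u_x(\cdot,t)$. Up to finitely many points, this set is a union of $n\ge1$
disjoint nondegenerate closed arcs $[\alpha_i,\beta_i]$. For nearby endpoints and times, put
\[
Z(\alpha,\beta,t)=\frac12\sum_{i}\big(u(\alpha_i,t)-u(\beta_i,t)\big)
-w\Big(\frac12\sum_i(\beta_i-\alpha_i),t\Big).
\]
Then $Z$ is at most the value of $k-w$ at the argument of $w$, with equality at the original point.

Suppose that $x$ maximizes $(k-w)(\cdot,t)$. Then $Z$ has a local maximum in $(\alpha,\beta)$, so
$u_x(\alpha_i)=u_x(\beta_i)=-w_x(x)$. Since the arcs form a superlevel set,
\[
Q:=\frac12\sum_i\big(u_{xx}(\alpha_i)-u_{xx}(\beta_i)\big)\le0.
\]
Moving every endpoint outward with speed $1/n$, we obtain from the second derivative test that
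$Q/n^2\le w_{xx}$. Together with the equations for $u$ and $w$, this gives
\begin{equation}\label{Zt}
Q\le Q/n^2\le w_{xx},\qquad Z_t=(Q-w_{xx})+2w_xZ.
\end{equation}
Let $\Gamma(t)=\int_0^t(1+2\|w_x\|_{L^\infty})\,dt'$. The continuous function $e^{-\Gamma}(k-w)$
vanishes for $t=0$ and for $x=0,\frac12$. At a positive maximum over a bounded time interval we
would have $Z_t\ge\Gamma'Z>2w_xZ$, contrary to \eqref{Zt}. Thus $k\le w$.

Now let $k=w$ at time $T$. For $0<t_1<T$, let $\hat w$ solve \eqref{w-eq} with the datum
$k(\cdot,t_1)$ at time $t_1$. Then $k\le\hat w\le w$ for $t\ge t_1$, so $\hat w=w$ at time $T$. By the
strong comparison principle, $k(\cdot,t_1)=w(\cdot,t_1)$. Hence $k=w$ for $0<t<T$. At every point we
then have $Z=Z_t=0$, and \eqref{Zt} gives $Q=w_{xx}$.

Fix $t\in(0,T)$. The function $w=k$ is concave, analytic and nonzero, so $w_{xx}<0$ outside a
finite set. There \eqref{Zt} forces $n=1$. The Hessian of $Z$ in $(\alpha,\beta)$ is negative
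semidefinite and its quadratic form vanishes on $(-1,1)$. This vector is therefore in the kernel,
which gives $u_{xx}(\alpha)=w_{xx}(x)$. The arcs are nested and have length $2x$, so $\alpha$ is
a Lipschitz function of $x$. Differentiating $u_x(\alpha(x))=-w_x(x)$, we find $\alpha'=-1$.
Thus the arcs have a common center $x_0$, and $u_x(x_0\pm x,t)=-w_x(x,t)$. Since $u$ has zero mean,
$u(\cdot,t)$ is a translate of the odd extension of $-w(\cdot,t)$. It remains to let $t\to0$.
\end{proof}

If $u_0\in\cS$, the choice $S=[-x,x]$ in \eqref{sharp} gives $k\ge w$, and hence $k=w$.
So the flow preserves $\cS$.

\begin{proof}[Proof of Theorem \ref{thm-sym}]
By the compactness of $H^1_{\rm per}\subset C(\T)$, the functional $E(u(T))$ attains its maximum
over $\{E(u_0)\le\E\}$. Let $u_0$ be any maximizer. By Lemmas \ref{lem-dir} and \ref{lem-rearr},
$u_0^\sharp$ is also a maximizer and $k=w$ at time $T$. So $u_0$ is a translate of $u_0^\sharp$.
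Multiplying $u_0^\sharp$ by a constant larger than $1$ strictly increases $E(u(T))$, by the strong
comparison principle and Lemma \ref{lem-dir}. Hence $E(u_0)=\E$, and $M$ is strictly increasing
in $\E$.

Let $u_0\in\cS$ and $0<\epsilon<T$. For all large $a$, we have $-u(x,\epsilon)\le a\sin2\pi x$ on
$[0,\frac12]$. By comparison and Lemma \ref{lem-dir}, $E(u(T))$ is at most the enstrophy at time
$T-\epsilon$ of the solution with the datum $-a\sin2\pi x$. As $a\to\infty$, the normalized Cole--Hopf
datum of that solution tends to the Dirac mass at $\frac12$. The solution therefore tends smoothly,
for $t>0$, to
\[
-\partial_x\log\sum_{n\in\mathbb Z}(-1)^ne^{-4\pi^2n^2t+2\pi inx}=u^F(x,t).
\]
Letting $\epsilon\to0$ gives $M\le\Theta(T)$. This inequality is strict because $M$ is strictly
increasing in $\E$.
\end{proof}

\section{The inner layer on the infinite line}

Let $X$ be the set of $f\in H^2_{\rm loc}(\R)$ with $f''-\chi\in L^2$ and $(1+|z|)e^{-f}\in L^1$.
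Define
\[
J_\infty(f)=\|f''-\chi\|_{L^2}^2-2f'(0),\qquad
\mu_\infty(f)=\frac{\int ze^{-f}dz}{\int e^{-f}dz}.
\]
Expanding the squares gives, for every $z$,
\begin{equation}\label{shift}
\|f''-\chi(\cdot-z)\|_{L^2}^2-2f'(z)=J_\infty(f)-z.
\end{equation}
Thus replacing $f$ by $f(\cdot+z)$ lowers both $J_\infty$ and $\mu_\infty$ by $z$.
If $J_\infty(f)=0$, then \eqref{shift} and the Cauchy--Schwarz inequality give
\begin{equation}\label{J0}
\|f''-\chi\|_{L^2}^2=2f'(0),\qquad f'(z)\ge\frac z2\ \text{ for all }z,\qquad
f'\ge0\ \text{ on }\big[-\tfrac12f'(0),0\big].
\end{equation}

\begin{lemma}\label{lem-tail}
Let $2\le R\le A\le\infty$, and let $f\in C^1(-A,\infty)$ with $e^{-f}\in L^1$. Suppose that
$f(z)\ge f(0)+c_0z^2$ for $z\ge0$ and that $f'\ge-1/R$ on $(-R,0)$. Then
$\int|z|e^{-f}\ge cR\int e^{-f}$, where $c$ depends only on $c_0>0$.
\end{lemma}

\begin{proof}
On $(-R,-R/2)$ we have $e^{-f}\ge e^{-1}\sup_{[-R/2,0]}e^{-f}$. The mass of $(-R/2,\infty)$ is
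therefore at most $C$ times the mass of $(-R,-R/2)$. So a fixed fraction of the total mass lies
in $z\le-R/2$.
\end{proof}

\begin{lemma}\label{lem-min}
The minimum of $J_\infty-\mu_\infty$ over $X$ equals $\gamma$. It is attained exactly at the
functions $f_*(\cdot+c_1)+c_2$, $c_1,c_2\in\R$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lem-bvp} and \ref{lem-min}]
\emph{Existence.} Normalize a minimizing sequence by $J_\infty(f)=0$ and $f(0)=0$. Then
$\mu_\infty\ge-C$. Since $f'\ge z/2$, we have $\int_0^\infty ze^{-f}\le C\int_0^1e^{-f}$, and so
$\int|z|e^{-f}\le C\int e^{-f}$. By \eqref{J0} and Lemma \ref{lem-tail} with $R=\frac12f'(0)$,
the numbers $f'(0)$ and $\|f''-\chi\|_{L^2}$ are bounded. Along a subsequence, $f''-\chi$ converges
weakly and $f$ converges in $C^1_{\rm loc}$. Half of the mass lies in a fixed interval, so
$\int(1+|z|)e^{-f}\le C$ and the masses converge. By Fatou's lemma on $z<0$ and dominated
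convergence on $z>0$, the limit is a minimizer.

Normalize any minimizer by $\mu_\infty=0$ and $\int e^{-f}=1$. Its Euler--Lagrange equation is
$2f''''+ze^{-f}=0$. Then $f''$ is convex for $z<0$ and concave for $z>0$. As $f''-\chi\in L^2$,
the function $f$ solves \eqref{bvp}.

\emph{Properties of solutions.} Let $f$ be any solution of \eqref{bvp}, and put
\[
\rho=e^{-f},\qquad F(z)=\int_{-\infty}^z\rho,\qquad q=f'',\qquad \omega=2f''',\qquad D=F-q^2.
\]
Since $\omega'=-z\rho$, the function $\omega$ increases for $z<0$ and decreases for $z>0$. It tends
to zero at $\pm\infty$, because $q$ has finite limits. Hence $\omega>0$, $z\rho\in L^1$ and
$\int z\rho=0$. It follows that $0<q<1$ and that $f$ is convex with $f\ge c|z|-C$. Therefore $\rho$,
$\omega$ and $q-\chi$ decay exponentially, $f'-z_+$ is bounded, and $f'$ tends exponentially to a negative limit at
$-\infty$. Moreover,
\begin{equation}\label{first-int}
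D=z\rho-f'\omega=-\rho\,(\omega/\rho)',
\end{equation}
since the first two expressions have the same derivative and vanish at $-\infty$. Letting
$z\to+\infty$ gives $\int\rho=1$.

We take $s=F(z)\in(0,1)$ as the independent variable and write $\rho=r(s)$. Then
$q_s=\omega/(2r)>0$, and \eqref{first-int} gives
\begin{equation}\label{mass}
-r_{ss}=\frac qr,\qquad -2q_{ss}=\frac{D}{r^2},\qquad D=s-q^2.
\end{equation}
The functions $r$, $q-s$ and $D$ vanish at $s=0$ and $s=1$. Since $D_{ss}=-2q_s^2+qD/r^2$, the
function $D$ has no nonpositive interior minimum. Thus $D>0$, and both $r$ and $q-s$ are positive
and concave. Averaging \eqref{shift} against $\rho$, we also get
\[
J_\infty(f)=\int_\R(q^2-2qF+F)\,dz=\int_0^1\frac{q^2-2qs+s}{r}\,ds.
\]

\emph{Uniqueness.} Let $f_1,f_2$ be two solutions. The last formula can be written as
\[
J_\infty(f_2)=\int_0^1\left[\frac{(q_2-q_1)^2}{r_2}+2(q_1-s)\frac{q_2}{r_2}+\frac{D_1}{r_2}\right]ds.
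\]
A concave function vanishing at $0$ and $1$ is the Green potential of minus its second derivative.
By \eqref{mass} and the symmetry of the Green function, the middle term has the same integral as
$D_1r_2/r_1^2$. Hence
\[
J_\infty(f_2)=\int_0^1\left[\frac{(q_2-q_1)^2}{r_2}+\frac{D_1(r_2-r_1)^2}{r_1^2r_2}
+\frac{2D_1}{r_1}\right]ds.
\]
Taking $f_2=f_1$ shows that the last term integrates to $J_\infty(f_1)$. So
$J_\infty(f_2)>J_\infty(f_1)$ unless $r_1=r_2$, and by symmetry $r_1=r_2$. Then $F_1,F_2$ solve the
same equation $F'=r(F)$ and have the same mean, so $f_1=f_2$. Finally, $\int(F-\chi)\,dz=0$ because the mean
is zero. Thus $J_\infty(f_*)=2\int D\,dz=\gamma>0$.
\end{proof}

The minimum is nondegenerate apart from the two invariances.

\begin{lemma}\label{lem-nondeg}
Let $\rho=e^{-f_*}$. Let $h\in H^2_{\rm loc}(\R)$ satisfy $h''\in L^2$ and
$\int h\rho=\int zh\rho=0$. If $2\int(h'')^2\le\int zh^2\rho$, then $h=0$.
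\end{lemma}

\begin{proof}
Write $f=f_*$ and $\xi=\rho^{-1}\int_{-\infty}^zh\rho$, so that $h=\xi'-f'\xi$. Suppose first that
$h''\in C_c^\infty$, and assume only $\int h\rho=0$. Then $\xi$ and its derivatives grow at most
polynomially. We use $z\rho=-\omega'$, $f'''=\omega/2$ and $D=-\omega'-f'\omega$, and integrate by
parts. The terms with $(\xi')^2$ cancel, leaving
\begin{multline*}
\int\Big(2\omega\xi h''+\tfrac12\omega^2\xi^2+2D(\xi')^2+z\rho h^2\Big)dz\\
=-\int\Big(\omega'''+2f'\omega''+\big(f''+(f')^2\big)\omega'\Big)\xi^2dz
=-\int\rho\,(e^f\omega')''\,\xi^2dz=0,
\end{multline*}
because $e^f\omega'=-z$. Consequently,
\[
2\int(h'')^2-\int zh^2\rho=2\int\big(h''+\tfrac12\omega\xi\big)^2+2\int D(\xi')^2\ge2\int D(\xi')^2.
\]
The inequality extends to all $h$ with $h''\in L^2$ and $\int h\rho=0$, by approximating $h''$ in
$L^2$ and using Fatou's lemma. Under the hypotheses of the lemma, $\xi$ is therefore constant and
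$h=-\xi f'$. Then $0=\int zh\rho=-\xi$.
\end{proof}

\section{The rescaled problem on the circle}

In addition to \eqref{scales}, we define
\[
\sigma=\frac1{2T\kappa}=\frac1{1+8T^2\E},\qquad L=\frac{\sqrt\kappa}2,\qquad B=\sigma L.
\]
Then $L=A+B$, $U=\sigma A\sqrt\kappa$ and $\E=\sigma A\kappa^{3/2}$. In this section and the
next, we fix $\sigma_0\in(0,1)$ and assume that
\begin{equation}\label{regime}
\sigma\ge\sigma_0\quad\text{and}\quad A\text{ is sufficiently large}.
\end{equation}
Constants may depend on $\sigma_0$. Note that $B\ge\sigma_0A$.

To an odd datum $u_0$ we associate
\[
\phi(y)=\frac{\sigma y^2}2+\int_0^{y/\sqrt\kappa}u_0\,dx,\qquad f(z)=\phi(A+z).
\]
Additive constants in $\phi$ play no role. The function $\phi-\sigma y^2/2$ ranges over the space
$\mathcal V$ of even $2L$-periodic $H^2$ functions modulo constants. In particular, $f'(-A)=0$ and
$f'(B)=B$. Let $\Lambda(\theta)=\log\int_\R e^{\theta y-\phi(y)}dy$, and let
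$\langle\cdot\rangle_\theta$ denote the average with respect to the probability density
$e^{\theta y-\phi-\Lambda}$. The mean and the variance of this density are $m=\Lambda'$ and
$V=\Lambda''$. The Cole--Hopf formula gives
\begin{equation}\label{CH}
u_0\Big(\frac y{\sqrt\kappa}\Big)=\sqrt\kappa\,\big(\phi'(y)-\sigma y\big),\qquad
u\Big(\frac{\theta}{\sigma\sqrt\kappa},T\Big)=\sqrt\kappa\,\big(\theta-\sigma m(\theta)\big).
\end{equation}
Thus $m(0)=0$, $m(B)=L$, and $V$ is even about $0$ and about $B$. If $u_0\in\cS$, then $f'$ is convex
on $[-A,B]$ and $V$ is nonincreasing on $[0,B]$. It follows from \eqref{CH} that
\begin{equation}\label{EIJ}
E(u(T))=(U/A)^3I(\phi),\qquad E(u_0)=\E+\kappa^{3/2}J(\phi),
\end{equation}
where
\[
I(\phi)=\int_0^B(V-\sigma^{-1})^2d\theta,\qquad
J(\phi)=\int_0^L(\phi'')^2dy-B=\|f''-\chi\|_{L^2(-A,B)}^2-2f'(0).
\]
So we have to maximize $I$ subject to $J=0$. If $J=0$, then \eqref{J0} holds on $(-A,B)$ with the
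same proof. In this case $f'(0)\le2A$, since $f'(-A)=0$.

The first lemma bounds the contribution of moderate gradients.

\begin{lemma}\label{lem-far}
For every $C_1>0$,
$\displaystyle\int_{\{0<\theta<B:\ V\le C_1\}}(V-\sigma^{-1})^2d\theta\le C(A+|J|)$.
\end{lemma}

\begin{proof}
On this set, $|u_x(T)|\le\lambda:=(C_1+1)\kappa$. Let $G(v)=v^2$ for $|v|\le\lambda$ and
$G(v)=2\lambda|v|-\lambda^2$ otherwise. For $v=u_x$, equation \eqref{Burgers} gives
\[
\frac d{dt}\int G(v)=-\int G''(v)v_x^2-2\int v\min(v^2,\lambda^2)\le2\lambda\int G(v).
\]
Since $\kappa T\le1/(2\sigma_0)$, we obtain $\int G(v(T))\le CE(u_0)$. Now use \eqref{EIJ}.
\end{proof}

For $N\ge1$, we say that $\phi$ is \emph{$N$-localized} if
\begin{equation}\label{loc}
\|f''-\chi\|_{L^2(-A,B)}+|f'(0)|\le N,\qquad f(z)-f(0)\ge\frac{|z|}N-N\quad\text{for }z\ge-A.
\end{equation}
These conditions define a convex set. Put
\[
\mu(\phi)=\frac{\int_{-A}^\infty ze^{-f}dz}{\int_{-A}^\infty e^{-f}dz},\qquad
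\|h\|=\|h''\|_{L^2(0,L)}+|h'(A)|\quad(h\in\mathcal V).
\]
By periodicity and the Cauchy--Schwarz inequality,
\begin{equation}\label{h-bound}
|h'|\le\sqrt L\,\|h\|,\qquad |h(y+z)-h(y)-h'(y)z|\le C(1+z^2)\|h\|.
\end{equation}
We write $\partial^j$ for the $j$-th derivative along $\phi+\varepsilon h$ at $\varepsilon=0$.

\begin{lemma}\label{lem-expand}
Let $\phi$ be $N$-localized, and let $\mathcal R=I-\frac23A^3-2A^2\mu$. With constants depending
on $N$, the following hold for large $A$.
\begin{enumerate}
\item[(a)] $\mathcal R\ge-CA$.
\item[(b)] If $u_0\in\cS$, then $|\mathcal R|\le CA$.
\item[(c)] If $u_0\in\cS$ and $B\le NA$, then $|\partial\mathcal R|\le CA\|h\|$ and
$|\partial^2\mathcal R|\le CA^{3/2}\|h\|^2$ for all $h\in\mathcal V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_1=1/(2N)$, and split $I=I_1+I_2$ into the integrals over $[0,\theta_1]$ and
$[\theta_1,B]$. Below, $j\in\{0,1,2\}$.

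Normalize $f(0)=h(A)=0$, and put $\ell(\theta)=\log\int_{-A}^\infty e^{\theta z-f}dz$ for
$|\theta|\le\theta_1$. The derivatives $\partial^j\partial_\theta^i\ell$ are, up to sign, joint
cumulants of $z$ and $h$. By \eqref{loc} and \eqref{h-bound}, they are $\cO(\|h\|^j)$ for each $i$.
Let $\ell_e,\ell_o$ be the even and odd parts of $\ell$, and put $\eta=A\theta+\ell_o$. Since $\phi$ is even,
$\Lambda=\ell_e+\log(2\cosh\eta)$. Hence
\begin{equation}\label{V-near}
m=\eta'\tanh\eta+\ell_e',\qquad V=(\eta')^2\sech^2\eta+\eta''\tanh\eta+\ell_e''.
\end{equation}
On $[0,\theta_1]$ we have $\eta\ge A\theta/2$ and $\eta'=A+\cO(1)$, and $\eta'(0)=A+\mu$. The
derivative $\partial^j$ of the first term of $V$ is $\cO(A^2e^{-A\theta}\|h\|^j)$, and that of the
other terms is $\cO(\|h\|^j)$. With $P(\eta)=\int_\eta^\infty\sech^4$, integration by parts gives
\[
\int_0^{\theta_1}(\eta')^4\sech^4\eta\,d\theta=\tfrac23(A+\mu)^3
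-(\eta')^3P(\eta)\big|_{\theta=\theta_1}+3\int_0^{\theta_1}(\eta')^2\eta''P(\eta)\,d\theta.
\]
The derivative $\partial^j$ of the last two terms is $\cO(A\|h\|^j)$. Therefore
\begin{equation}\label{I1}
\partial^j\big(I_1-\tfrac23A^3-2A^2\mu\big)=\cO(A\|h\|^j).
\end{equation}
Since $I_2\ge0$, this proves (a).

Let $u_0\in\cS$. By \eqref{V-near}, $V(\theta_1/2)\le C$. By monotonicity and symmetry, $V\le C$ on
$[\theta_1/2,2B-\theta_1/2]$. Lemma \ref{lem-far} gives $I_2\le CA$, which proves (b).
The bound on $V=\Lambda''$ also gives
\begin{equation}\label{conc}
\big\langle e^{\theta_1|y-m(\theta)|/2}\big\rangle_\theta\le C,\qquad\theta_1\le\theta\le B.
\end{equation}
Thus $V'$, $V''$ and $V'''$ are bounded on $[\theta_1,B]$. On this interval $\int|V'|\le C$ by
monotonicity. Hence $\int(V'')^2=[V'V'']-\int V'V'''\le C$, and so $\int|V''|\le C\sqrt B$.

Now $-\partial V$ is the joint cumulant of $(y,y,h)$, and $\partial^2V$ is that of $(y,y,h,h)$.
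Expanding $h$ about $m=m(\theta)$ and using \eqref{h-bound} and \eqref{conc}, we find
\[
\partial V=-h'(m)V'+\cO(\|h\|),\qquad \partial^2V=h'(m)^2V''+\cO(\sqrt L\,\|h\|^2).
\]
If $B\le NA$, it follows that $\partial I_2=\cO(A\|h\|)$ and $\partial^2I_2=\cO(A^{3/2}\|h\|^2)$.
Together with \eqref{I1}, this proves (c).
\end{proof}

Next we show that nearly optimal data are localized.

\begin{lemma}\label{lem-apriori}
Let $u_0\in\cS$, $J(\phi)=0$ and $I(\phi)\ge\frac23A^3-C_0A^2$. There is $N=N(\sigma_0,C_0)$ such
that, for large $A$, the function $\phi$ is $N$-localized and $f'(-A/2)\le-1/N$.
\end{lemma}

\begin{proof}
\emph{Step 1: the right tail.} Since $u_0\le0$ on $[0,\frac12]$, the periodic function
$\phi-\sigma y^2/2$ is smallest at $L$. So $f(z)\ge f(B)+B(z-B)+\frac\sigma2(z-B)^2$ for $z\ge B$.
Combining this with $f'\ge z/2$ on $[0,B]$, we get
\begin{equation}\label{right}
f(z)-f(z_0)\ge\tfrac\sigma4(z^2-z_0^2),\qquad 0\le z_0\le B,\quad z\ge z_0.
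\end{equation}
Let $0\le\theta\le\theta_2:=\sigma_0^2A/4$ and $z_\theta=1+2\theta/\sigma$, so that $z_\theta\le B$.
For $z_0\in[z_\theta-1,z_\theta]$ and $z\ge z_\theta$, inequality \eqref{right} gives
\[
f(z)-\theta z\ge f(z_0)-\theta z_0+\tfrac\sigma4(z-z_\theta)^2.
\]
Averaging over $z_0$ shows that the density $e^{\theta y-\phi-\Lambda}$ is at most
$e^{-\sigma(z-z_\theta)^2/4}$ at $y=A+z$. It is no larger at $-y$. Thus
\begin{equation}\label{moment}
\big\langle(|y|-A)_+^2\big\rangle_\theta\le C(1+\theta)^2,\qquad0\le\theta\le\theta_2.
\end{equation}
In particular $m(\theta_2)\le CA$. Since $m$ is concave, $V\le m/\theta\le CA/\theta$ on
$[1,\theta_2]$, and $V\le C$ on $[\theta_2,B]$. By Lemma \ref{lem-far} and the hypothesis,
\begin{equation}\label{V01}
\int_0^1V^2d\theta\ge I-CA^2\ge\tfrac23A^3-CA^2.
\end{equation}

\emph{Step 2: the first absolute moment.} Let $W(\theta)=\langle y^2\rangle_\theta=V+m^2$. By
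\eqref{moment}, there is $\bar A=A+C$ with $W\le\bar A^2$ on $[0,1]$. Since $m'=V$,
\[
\int_0^1V^2d\theta=\int_0^{m(1)}(\bar A^2-m^2)\,dm-\int_0^1(\bar A^2-W)V\,d\theta.
\]
The first term on the right is at most $\frac23\bar A^3$, so \eqref{V01} gives
$\int_0^1(\bar A^2-W)V\,d\theta\le CA^2$. It also gives $V(0)\ge A^2/2$, because
$\int_0^1V^2d\theta\le V(0)\bar A$.

For $0\le\theta\le1/(4\bar A)$ we have $m\le\bar A/4$ and $\Lambda(\theta)-\Lambda(0)\le\frac1{16}$.
Hence $W\ge e^{-1/16}V(0)$ and $V\ge A^2/4$ there. Consequently $\bar A^2-W\le CA$ at some
$\theta$ in this interval. At that point, by \eqref{moment},
\[
A\big\langle(A-|y|)_+\big\rangle_\theta\le\big\langle(A^2-y^2)_+\big\rangle_\theta
=A^2-W+\big\langle(y^2-A^2)_+\big\rangle_\theta\le CA.
\]
On $[-A,A]$, the densities for this $\theta$ and for $\theta=0$ are comparable. Using
\eqref{moment} at $\theta=0$ as well, we conclude that
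\[
\int_{-A}^\infty|z|e^{-f}dz\le C\int_{-A}^\infty e^{-f}dz.
\]

\emph{Step 3: the left tail.} By \eqref{J0}, \eqref{right} and Lemma \ref{lem-tail} with
$R=\frac12f'(0)$, the numbers $f'(0)$ and $\|f''-\chi\|_{L^2(-A,B)}$ are bounded. The same lemma, with
a large constant $R$, gives $z_1\in(-R,0)$ with $f'(z_1)<-1/R$. Since $f'$ is convex and
$f'(-A)=0$,
\[
f'(z)\le-\frac{z+A}{R\,(z_1+A)},\qquad -A\le z\le z_1.
\]
Thus $f'(-A/2)\le-1/(2R)$, and $f(z)-f(z_1)\ge(z_1-z)/(2R)$ on $[-A,z_1]$. Since $f-f(0)$ is bounded
on $[-R,0]$, this and \eqref{right} give \eqref{loc}.
\end{proof}

\section{Two-term expansion of the maximum}

Put $g=f_*(\cdot+\gamma)$. Then $J_\infty(g)=0$ and $\mu_\infty(g)=-\gamma$.

\begin{proposition}\label{prop}
Under \eqref{regime},
\[
\max_{J(\phi)=0}I(\phi)=\tfrac23A^3-2\gamma A^2+\cO(A).
\]
The maximizers in $\cS$ are $N$-localized with $N=N(\sigma_0)$. As $A\to\infty$, they satisfy
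\begin{equation}\label{conv}
\|f''-g''\|_{L^2(-A,B)}+|f'(0)-g'(0)|\to0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Lower bound.} For $0\le\delta\le1$ let $g_\delta=g(\cdot+\delta)$, so that
$J_\infty(g_\delta)=-\delta$. On $[-A,B]$ define
\[
f(z)=g_\delta(z)+\tfrac12e_\pm z^2\quad(\pm z\ge0),\qquad
e_-=\frac{g_\delta'(-A)}A,\qquad e_+=1-\frac{g_\delta'(B)}B.
\]
Then $f'(-A)=0$ and $f'(B)=B$, so $f$ determines an odd datum. We have $|e_-|\le C/A$,
$|e_+|\le C/B$ and $g''-\chi\in L^1$. Hence $J\le-\delta+C_1/A$, with $C_1$ independent of
$\delta$. We choose $\delta=C_1/A$, so that $E(u_0)\le\E$.

On $[-A,0]$ we have $f'=-b(1-|z|/A)+\cO(e^{-c|z|})$, so $f\ge b|z|/2-C$. On $[0,B]$ we have
$f'=z+\cO(1)$. Since $\phi'$ is odd and $\phi'(y+2L)=\phi'(y)+2B$, we have $f'\ge B-C$ for $z\ge B$.
Thus $\phi$ is $N$-localized for a fixed $N$. Moreover, $|f-g|\le C(1+z^2)/A$ on $[-A,B]$, and both
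$e^{-f}$ and $e^{-g}$ decay exponentially. Therefore $\mu(\phi)=-\gamma+\cO(1/A)$. The lower bound
follows from Lemma \ref{lem-expand}(a) and the monotonicity of $M$ in $\E$.

\emph{Upper bound.} Let $u_0\in\cS$ be a maximizer. By the lower bound, Lemma \ref{lem-apriori}
applies. Let $\hat f\in C^1(\R)$ agree with $f-f(0)$ on $[-A/2,B]$ and satisfy $\hat f''=\chi$
elsewhere. Then $\hat f\ge c|z|-C$, and so
\[
J_\infty(\hat f)\le J(\phi)=0,\qquad\mu_\infty(\hat f)=\mu(\phi)+\cO(e^{-cA}).
\]
Lemma \ref{lem-min} gives $\mu(\phi)\le-\gamma+\cO(e^{-cA})$. The upper bound follows from Lemma
\ref{lem-expand}(b), and we also obtain $\mu(\phi)=-\gamma+\cO(1/A)$.

\emph{Convergence.} Let $A\to\infty$. Along a subsequence, $\hat f''-\chi$ converges weakly in $L^2$
and $\hat f$ converges in $C^1_{\rm loc}$. The limit has $J_\infty\le0$ and $\mu_\infty=-\gamma$, so
it equals $g-g(0)$ by Lemma \ref{lem-min}. Finally,
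\[
\|f''-\chi\|_{L^2(-A,B)}^2=2f'(0)\to2g'(0)=\|g''-\chi\|^2_{L^2(\R)}.
\]
Weak convergence and convergence of the norms give \eqref{conv}.
\end{proof}

\section{Proof of Theorem \ref{thm-uniform}}

We first construct $\Phi$. Put $\Phi_\E(\tau)=M(\E,\tau\E^{-2/3})/\E$ and $\Phi_\E(0)=1$. By the
scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, this is the largest enstrophy at time $\tau$ among
solutions with unit initial enstrophy on a circle of length $\E^{1/3}$.

We claim that $\Phi_\E(\tau)$ is nondecreasing in $\E$. Let $w\ne0$ be a concave solution of
\eqref{w-eq} on an interval $[0,\ell]$, extended by zero, and let $d>0$. The function
\[
w^+(x,t)=\max_{0\le a\le d}w(x-a,t),\qquad0\le x\le\ell+d,
\]
is obtained by inserting a flat piece at the maximum of $w$. It is concave and has the same
Dirichlet integral as $w$. Let $\tilde w$ be the solution on $[0,\ell+d]$ with the datum $w^+(\cdot,0)$.
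By comparison on $[0,\ell]$, we have $\tilde w(x+a,t)\ge w(x,t)$ for $0\le a\le d$. So
$\tilde w\ge w^+$, and the claim follows from Lemma \ref{lem-dir} and Theorem \ref{thm-sym}.

Define $\Phi=\lim_{\E\to\infty}\Phi_\E$. With $\tau=\E^{2/3}T$, we have
\[
A=\sqrt\sigma\,(2\tau)^{3/2},\qquad \Phi_\E(\tau)=\frac{\sigma^2}{A}\max_{J=0}I.
\]
For fixed $\tau$, we have $\sigma\to1$ as $\E\to\infty$. Hence Proposition \ref{prop} gives \eqref{Phi}.

The monotonicity of $M$ in $\E$ at fixed $T$ means that
\[
\tau^{3/2}\Phi_\E(\tau)\le(\tau')^{3/2}\Phi_{\E'}(\tau')\quad\text{for }0<\tau<\tau',\quad
\E'=\E\,(\tau'/\tau)^{3/2}.
\]
So $\tau^{3/2}\Phi(\tau)$ is nondecreasing, and $\Phi$ is finite. By \eqref{rates}, the functions
$\Phi_\E^{-2/3}+\tau$ are nondecreasing on $[0,\infty)$, and so is their limit. These two
monotonicity properties make $\Phi$ continuous on $(0,\infty)$. The second gives
$\limsup_{\tau\to0}\Phi\le1$, while $\liminf_{\tau\to0}\Phi\ge\liminf_{\tau\to0}\Phi_1\ge1$ by the
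continuity of solutions in $H^1$. Monotone functions that converge pointwise to a continuous
function converge locally uniformly. Hence $\Phi_\E\to\Phi$ locally uniformly on $[0,\infty)$.

It suffices to prove \eqref{uniform} along sequences with $\E\to\infty$, and we may pass to
subsequences. If $\tau$ is bounded, then $T\to0$ and $T^2\E\to0$, and \eqref{uniform} follows from the
convergence of $\Phi_\E$. If $\tau\to\infty$, then by \eqref{Phi} we must show that
$M\sim(1-\sigma)^3\Theta(T)$. There are three cases.

\emph{(i) $T^2\E$ is bounded.} Then $T\to0$, $A\to\infty$, and \eqref{regime} holds. Since
$U=(1-\sigma)/(4T)$, Proposition \ref{prop} gives $M\sim\frac23U^3=(1-\sigma)^3/(96T^3)$.

\emph{(ii) $T^2\E\to\infty$ and $T\to0$.} For every fixed $n$, Theorem \ref{thm-sym} and case (i) give
\[
\Theta(T)\ge M(\E,T)\ge M(nT^{-2},T)\sim\Big(\frac{8n}{1+8n}\Big)^3\Theta(T).
\]
Now let $n\to\infty$.

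\emph{(iii) $T\ge T_0>0$.} Define $\epsilon$ by $\Theta(\epsilon)=\E$, so that $\epsilon\to0$. The
datum $u^F(\cdot,\epsilon)$ gives $\Theta(T+\epsilon)\le M\le\Theta(T)$. By \eqref{Fay},
$\Theta'/\Theta$ is bounded on $[T_0,\infty)$, so $M\sim\Theta(T)$.

This proves Theorem \ref{thm-uniform}.

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor}}

In the range of Theorem \ref{thm-main}, the numbers $A$, $B$ and $L$ are all of order $\E^{1/4}$.
Formulas \eqref{twoterm} and \eqref{profile} follow from Proposition \ref{prop} and \eqref{EIJ}.

Let $\phi$ correspond to a maximizer in $\cS$. Since $\phi''$ is not constant, the derivative
$\partial J=2\int_0^L\phi''h''$ is a nonzero functional on $\mathcal V$. So there is a multiplier
$\lambda$ with $\partial I=2A^2\lambda\,\partial J$. By Lemma \ref{lem-expand}(c),
\begin{equation}\label{EL}
2\lambda\int_0^L\phi''h''dy=\partial\mu+\cO(A^{-1}\|h\|),\qquad h\in\mathcal V.
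\end{equation}
If $\langle\cdot\rangle$ denotes the average with weight $e^{-f}$ on $(-A,\infty)$, and $h$ is
evaluated at $A+z$, then
\begin{equation}\label{dmu}
\partial\mu=-\langle(z-\mu)h\rangle,\qquad
\partial^2\mu=\big\langle(z-\mu)(h-\langle h\rangle)^2\big\rangle.
\end{equation}
Take $h(A+z)=\zeta(z)$ on $[-A,B]$, for a fixed $\zeta\in C_c^\infty(\R)$ with $\int g''\zeta''\ne0$.
By \eqref{conv} and \eqref{bvp}, we have $\partial\mu\to-\int(z+\gamma)e^{-g}\zeta=2\int g''\zeta''$.
Hence $\lambda\to1$.

\subsection{Uniqueness}

Suppose that there are two distinct maximizers $\phi_0,\phi_1$ in $\cS$ along a sequence
$\E\to\infty$. Let $\lambda_0,\lambda_1$ be their multipliers, and put $h=\phi_1-\phi_0$. By
\eqref{conv}, $\|h\|\to0$. The functions $\phi_\varepsilon=\phi_0+\varepsilon h$, $0\le\varepsilon\le1$,
are $N$-localized, correspond to data in $\cS$, and satisfy \eqref{conv} uniformly in $\varepsilon$.
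Since $J$ is quadratic,
\[
J(\phi_\varepsilon)=-\varepsilon(1-\varepsilon)\|h''\|^2_{L^2(0,L)}.
\]
Therefore $p(\varepsilon)=I(\phi_\varepsilon)/(2A^2)$ satisfies $p'(0)=-\lambda_0\|h''\|_{L^2}^2$ and
$p'(1)=\lambda_1\|h''\|_{L^2}^2$. Lemma \ref{lem-expand}(c) now gives
\begin{equation}\label{two}
\partial\mu(\phi_0)=o(\|h\|),\qquad
(\lambda_0+\lambda_1)\|h''\|_{L^2}^2=\int_0^1\partial^2\mu(\phi_\varepsilon)\,d\varepsilon+o(\|h\|^2).
\end{equation}

Put $\tilde h(z)=(h(A+z)-h(A))/\|h\|$. Along a subsequence, $\tilde h$ converges weakly in
$H^2_{\rm loc}$ and strongly in $C^1_{\rm loc}$ to a function $h_\infty$. By \eqref{loc} and
\eqref{h-bound}, we may pass to the limit in \eqref{dmu}. With
$\bar h=h_\infty-\int h_\infty e^{-g}$, relations \eqref{two} become
\[
\int(z+\gamma)\bar h\,e^{-g}=0,\qquad
2\int(\bar h'')^2\le2\lim\|\tilde h''\|^2_{L^2(-A,B)}=\int(z+\gamma)\bar h^2e^{-g}.
\]
Lemma \ref{lem-nondeg}, translated by $\gamma$, gives $\bar h=0$. Then $\|\tilde h''\|_{L^2(-A,B)}\to0$
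and $\tilde h'(0)\to0$. This is impossible, since $\|\tilde h''\|_{L^2(-A,B)}+|\tilde h'(0)|=1$.

\subsection{Energy}

By \eqref{loc}, $\phi'=(y-A)_++\cO(\sqrt A)$ on $[0,L]$. Hence
\[
K(u_0)=\sqrt\kappa\int_0^L(\sigma y-\phi')^2dy\sim\tfrac13\sqrt\kappa\,\sigma^2A^2L=\tfrac16U^2.
\]
Let $\theta(y)$ be the inverse function of $m$. Since $\sigma m-\theta$ vanishes at $\theta=0$ and
$\theta=B$, formula \eqref{CH} gives
\[
K(u(T))=\frac{\sqrt\kappa}\sigma\int_0^B(\sigma m-\theta)^2d\theta
=\sqrt\kappa\int_0^L(\sigma y-\theta(y))^2dy.
\]
Thus
\begin{equation}\label{dK}
K(u_0)-K(u(T))=\sqrt\kappa\int_0^L(\theta-\phi')(2\sigma y-\theta-\phi')\,dy.
\end{equation}
We split this integral at $y_1=m(\theta_1)$, where $y_1=A+\cO(1)$ by \eqref{V-near}.

Let $y_1\le y\le L$ and $\theta=\theta(y)$. The density with parameter $\theta$ has mean $y$, and
$\langle\phi'\rangle_\theta=\theta$ by integration by parts. So $\theta-\phi'(y)$ is the average over
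$Y$ of $\int_y^Y(\phi''-1)$. By \eqref{conc},
\[
|\theta(y)-\phi'(y)|\le C\int_\R e^{-c|y'-y|}\,|\phi''(y')-1|\,dy'.
\]
By \eqref{loc}, $\int_A^L|\phi''-1|\le C\sqrt A$, and $\phi''$ is bounded in $L^1$ on unit intervals.
Hence $\int_{y_1}^L|\theta-\phi'|\,dy\le C\sqrt A$, and this part of the integral in \eqref{dK} is
$\cO(A^{3/2})$.

On $[0,y_1]$ we have $\theta\le\theta_1$, and $\int_0^{y_1}\theta\,dy=\int_0^{\theta_1}\theta V\,d\theta\le C$
by \eqref{V-near}. Also $\sup_{[0,y_1]}|\phi'|=o(\sqrt A)$ by \eqref{conv}. Therefore
\begin{equation}\label{dK2}
K(u_0)-K(u(T))=\sqrt\kappa\Big(-2\sigma\int_0^{y_1}y\phi'\,dy+o(A^2)\Big).
\end{equation}

To evaluate the last integral, fix $R>0$ and put $a=A-R$. Let $h\in\mathcal V$ vanish on $[a,L]$ and
satisfy $h'=y(a^2-y^2)/a^3$ on $[0,a]$. Then $|h''|\le2/a$, so $\|h\|\le CA^{-1/2}$ and
$|h(A+z)|\le z^2/a$. Moreover, $h(A+z)=0$ for $|z|\le R$. By \eqref{loc} and \eqref{dmu},
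$|\partial\mu|\le Ce^{-cR}/A$. Integrating by parts in \eqref{EL}, we obtain
\[
\frac6{a^3}\int_0^ay\phi'\,dy-\frac2a\,f'(-R)=\cO\big(e^{-cR}A^{-1}+A^{-3/2}\big).
\]
As $A\to\infty$, we have $f'(-R)\to g'(-R)$ and $\int_a^{y_1}y\phi'\,dy=o(A^2)$. Letting
$R\to\infty$ afterwards gives $A^{-2}\int_0^{y_1}y\phi'\,dy\to-b/3$. By \eqref{dK2},
\[
K(u_0)-K(u(T))\sim\tfrac23\,b\,\sigma A^2\sqrt\kappa=\tfrac23\,b\,UA.
\]
This proves \eqref{loss} and completes the proof of Theorem \ref{thm-main}.

\subsection{The optimal time}

Put $n=(8\E)^{1/4}$ and $T=n^{-2}e^s$. Then
\[
\kappa=n^2\cosh s,\qquad U=\tfrac18n^2\sech s,\qquad A=\tfrac14ne^s\sech^{1/2}s.
\]
Theorem \ref{thm-uniform} gives $M\le C(\E+U^3)$ for all $T$, while $M\ge cn^6$ at $s=0$. The
function $M(\E,\cdot)$ is continuous by the compactness used in Section 3. So it attains its
maximum, and the corresponding values of $s$ are bounded. For bounded $s$, formula \eqref{twoterm}
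reads
\[
M=\frac{n^6}{768}\sech^3s\left(1-\frac{12\gamma}{n}\,e^{-s}\cosh^{1/2}s+\cO(n^{-2})\right).
\]
Comparison with $s=0$ shows that a maximum point satisfies $s^2\le C(|s|/n+n^{-2})$. Hence
$s=\cO(1/n)$ and
\[
M=\frac{n^6}{768}-\frac{\gamma n^5}{64}+\cO(n^4).
\]
The two statements on the energy follow from \eqref{loss}, with $U\sim n^2/8$ and $A\sim n/4$.
This proves Corollary \ref{cor}.

\end{document}
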